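\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BM}{\bar H}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\codim}{\operatorname{codim}}

\title{Finite-type $1$-cocycles of knots via hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
Mortier showed that the Teiblum--Turchin class $v_3^1$ of the space of long knots is computed mod $2$ by an arrow germ formula of degree $3$. We give a shorter proof, which works over the integers. Above a fixed plane curve the discriminant is a hyperplane arrangement. We deduce, without case analysis, that every $1$-cocycle given by an arrow germ formula of degree $n$ has Vassiliev order at most $n$.
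\end{abstract}

\tableofcontents

\section*{Introduction}

Vassiliev's finite-type classes \cite{V90} are linking numbers with cycles that lie in a finite stage of a resolution of the discriminant, the set of singular knots. For long knots in $\RR^3$, the first such class of positive dimension is the Teiblum--Turchin class $v_3^1$, of dimension $1$ and order $3$. Vassiliev \cite{V01} found a formula for it mod $2$, involving conditions on tangent vectors. Turchin \cite{T} used this formula to evaluate $v_3^1$ mod $2$ on the loop $\rot(K)$ that rotates a knot about its axis. He conjectured that the integral value is the Casson invariant $v_2(K)$.

The main result of Mortier's paper \cite{M1} is that tangent vectors are not needed. There is an integral $1$-cocycle $\alpha_3^1$, given by an \emph{arrow germ formula} of degree $3$, which takes the value $-v_2(K)$ on $\rot(K)$, and whose reduction mod $2$ is of order $3$ and equals that of $v_3^1$ (Theorems 3.2--3.4 and Corollary 3.5 there). The cocycle condition is obtained from the classification of codimension $2$ singularities of diagrams and from Fiedler's tables \cite{F}. The finite-type property is obtained by constructing a mod $2$ cycle in the resolved discriminant, stage by stage, out of pieces defined by differential geometric conditions.

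We prove the following two statements.

\begin{main}\label{thm:order}
A $1$-cocycle given by an arrow germ formula of degree at most $n$ represents an integral class of Vassiliev order at most $n$.
\end{main}

\begin{main}\label{thm:TT}
The arrow germ formula $\beta$ of degree $3$ defined in \eqref{eq:beta} has the following properties.
\begin{enumerate}
\item It is a $1$-cocycle over $\ZZ$.
\item For every long knot $K$, $\beta(\rot(K))=-v_2(K)$.
\item It represents $\pm v_3^1$. Its reduction mod $2$ has order exactly $3$.
\item Every $1$-cocycle $\gamma$ given by an arrow germ formula of degree at most $3$ is cohomologous to $-\gamma(\rot(3_1))\,\beta$, where $3_1$ is a trefoil.
\end{enumerate}
\end{main}

Theorem~\ref{thm:TT} is Mortier's result with $\ZZ$ in place of $\ZZ_2$. It is stated for a representative with three terms, whereas $\alpha_3^1$ has four; Remark~\ref{rem:scope} says exactly what is involved in passing from one to the other. The two theorems also settle Conjectures 1 and 2 of \cite{M1}. In the recent papers \cite{Z,M3}, the relation of such formulas to Vassiliev's filtration is still conjectural, and we know of no later simplification of the mod $2$ argument.

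Section~\ref{sec:arr} contains the definitions and a lemma on arrangements, from which Theorem~\ref{thm:order} is deduced in Section~\ref{sec:order}. Vassiliev already used arrangements as a model for his theory, and described their filtration by translation-invariant chains \cite[\S2.1]{V01}. For real hyperplanes this is the filtration of Varchenko and Gelfand \cite{VG}. Our contribution is to apply it fibrewise over the space of plane curves, so that no cycle in the resolution has to be constructed.

Section~\ref{sec:TT} proves Theorem~\ref{thm:TT}. The cocycle condition comes down to a table with three rows. It is obtained by cancelling faces of configuration spaces, in the tradition of \cite{BT,PV2,S}. The idea of choosing diagrams that cannot collapse to a Reidemeister move is taken from Mortier's sequel \cite{M2}. That paper also contains a three-term cocycle of degree $3$, and we claim no novelty for the formula $\beta$ itself. The evaluation on $\rot(K)$ follows the argument of \cite{M1}.

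\section{Finite-type classes from the viewpoint of arrangements}\label{sec:arr}

\subsection{General principle}

Write a map $f:\RR\to\RR^3$ as $f=(g,h)$, where $g$ is a plane curve and $h$ is the height. A \emph{chord} is an unordered pair $\kappa=\{a,b\}$ of real numbers. It is \emph{degenerate} if $a=b$. For a function $u$, put
$$u[\kappa]=\frac{u(b)-u(a)}{b-a}\quad\text{if }a\neq b,\qquad u[\kappa]=u'(a)\quad\text{if }a=b.$$
We call $\kappa$ a \emph{chord of $u$} if $u[\kappa]=0$. The discriminant consists of the maps $f$ that have a chord.

For fixed $g$, the discriminant is therefore the union of the hyperplanes $\{h: h[\kappa]=0\}$, where $\kappa$ runs over the chords of $g$. To know an arrow of the Gauss diagram is to know on which side of one such hyperplane $h$ lies. A formula of degree $n$ thus involves only $n$ hyperplanes at a time.

\subsection{Notations and basic notions}

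\subsubsection*{Arrow germ formulas}

We recall the definitions of \cite{M1}. Each crossing $q$ gives an arrow in the Gauss diagram, with writhe $w(q)=\sign\det(g'(\text{over}),g'(\text{under}))$. The \emph{germ} of a Reidemeister move is the pair of Gauss diagrams before and after it. A \emph{subgerm} is obtained by erasing the same arrows from both. One must keep the arrows created or destroyed by an R-I or R-II move, and at least two of the three arrows of an R-III move.

An \emph{arrow germ} is a subgerm whose writhes have been forgotten, and its \emph{degree} is its number of arrows. It assigns a weight to every move: the number of subgerms of that shape, each counted with the product of its writhes, and with an additional minus sign if it occurs backwards in time. An \emph{arrow germ formula} of degree at most $n$ is an integral combination of arrow germs of degree at most $n$. Its value on a generic loop is the sum of the weights of the moves. It is a \emph{$1$-cocycle} if it vanishes on contractible loops.

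\subsubsection*{Finite-dimensional spaces of knots}

A family of chords is \emph{independent} if they are distinct and the non-degenerate ones form a forest. The \emph{complexity} of a finite set of chords is the largest size of an independent subset. Since a cycle of chords gives a linear relation between the forms $u\mapsto u[\kappa]$, the rank of these forms never exceeds the complexity.

Let $N$ be odd. Let $B$ be the affine space of plane curves $g=(g_1,g_2)$, with $g_1$ and $g_2$ monic polynomials of degrees $N$ and $N-1$. Let $F$ be the space of polynomials $h$ of degree less than $N$. Put
$$V=B\times F,\qquad \omega=\dim V,\qquad m=\dim F,$$
and let $\Sigma\subset V$ be the discriminant. The elements of $V\setminus\Sigma$ are regarded as long knots by straightening their ends along the first axis, which does not affect their Gauss diagrams. These spaces have the usual general position properties.

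\begin{lemma}\label{lem:V}
Fix $n\geq1$. The following hold when $N$ is large.
\begin{enumerate}
\item[(a)] For an independent family of at most $n+1$ chords, the map $f\mapsto(f[\kappa])_\kappa$ is surjective on $V$.
\item[(b)] Each $g\in B$ has at most $N^2$ chords, and they stay bounded when $g$ does.
\item[(c)] Outside a semialgebraic set of codimension $2$ in $B$, a curve is either generic or lies on a smooth wall across which exactly one Reidemeister move occurs.
\end{enumerate}
Moreover, a compact smooth family of long knots can be deformed into $V\setminus\Sigma$ for all large odd $N$, without changing the moves along a given generic loop in the family.
\end{lemma}

\begin{proof}
Hermite interpolation gives (a). It also shows that $B$ is transverse to the finitely many multijet conditions in the proof of Reidemeister's theorem, which gives (c).

The polynomials $g_1[\{a,b\}]$ and $g_2[\{a,b\}]$ have leading forms $(b^N-a^N)/(b-a)$ and $(b^{N-1}-a^{N-1})/(b-a)$. These are coprime and the first is positive definite. With B\'ezout's theorem this gives (b).

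Finally, rescale the family so that it is standard for $|t|\geq1$ and $|g_1|<1$ elsewhere. Approximate it smoothly by polynomials on $[-3,3]$ and add $((t/2)^N,(t/2)^{N-1},0)$. For large $N$ the added term is negligible on $[-\frac32,\frac32]$, and the first coordinate increases on $|t|\geq1$. It remains to rescale the first two axes.
\end{proof}

\subsubsection*{Vassiliev's filtration}

We write $\BM_*$ for integral Borel--Moore homology. A closed subset $Y'\subset Y$ gives an exact sequence
\begin{equation}\label{eq:les}
\BM_j(Y')\longrightarrow\BM_j(Y)\longrightarrow\BM_j(Y\setminus Y')\stackrel{\partial}{\longrightarrow}\BM_{j-1}(Y').
\end{equation}
In particular, $\BM_j(Y)=0$ if $\BM_j$ vanishes on every layer of a finite closed filtration of $Y$.

Embed the space of chords polynomially in a vector space so that any $2N^2$ chords are affinely independent. The \emph{resolution} $\sigma$ is the semialgebraic set of pairs $(f,\mu)$, where $\mu$ lies in the simplex spanned by the chords of $f$. The projection $\sigma\to\Sigma$ is proper and its fibres are simplices, so it identifies $\BM_*(\sigma)$ with $\BM_*(\Sigma)$. The closed subset $\sigma_n\subset\sigma$ is the union of the faces spanned by sets of chords of complexity at most $n$.

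We use two facts from Vassiliev's theory. They are what is needed to define finite-type classes and $v_3^1$.

\medskip
\noindent\textbf{Fact 1} (stabilization; \cite{V90}, \cite[\S2.2]{V01}). For large $N$, the group $G_n=\BM_{\omega-2}(\sigma_n)$ is finitely generated and independent of $N$. There is a homomorphism $\lambda$ from $G_n$ to the first cohomology of the space of long knots, such that $\lambda(u)$ restricts on $V\setminus\Sigma$ to the linking number with the image of $u$ in $\Sigma$. The classes \emph{of order at most $n$} are the elements of $\lambda(G_n)$.

\medskip
Vassiliev uses generic affine spaces of polynomial maps with a fixed leading term, but the only genericity that $\sigma_n$ requires is Lemma~\ref{lem:V}(a). This property makes each layer of $\sigma_n$ an affine bundle over a base independent of $V$. The Thom isomorphism then identifies $G_n$ with the corresponding group for the space of all maps $(t^N,0,0)+(\text{lower terms})$, compatibly with linking numbers.

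\medskip
\noindent\textbf{Fact 2} (\cite{V90}, \cite[Proposition 1]{V01}). The group $\lambda(G_3)$ is cyclic, and $v_3^1$ denotes a generator. There are no non-zero one-dimensional classes of order at most $2$, over $\ZZ$ or $\ZZ_2$.

\subsection{The case of a single arrangement}

Let $A$ be a finite set of linear hyperplanes in $\RR^m$, with union $\Sigma_A$. A \emph{flat} is an intersection of one or more of them. For a flat $L$, let $S(L)$ be the simplex whose vertices are the hyperplanes of $A$ containing $L$. Put
$$\sigma_A=\bigcup_L L\times S(L),\qquad \sigma_{A,n}=\bigcup_{\codim L\leq n}L\times S(L),\qquad R_A=\sigma_A\setminus\sigma_{A,n}.$$
The group $\BM_m(\RR^m\setminus\Sigma_A)$ consists of the integer-valued functions on the set of chambers. Consider the composite
$$\rho:\ \BM_m(\RR^m\setminus\Sigma_A)\stackrel{\partial}{\longrightarrow}\BM_{m-1}(\Sigma_A)\cong\BM_{m-1}(\sigma_A)\longrightarrow\BM_{m-1}(R_A).$$

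\begin{lemma}\label{lem:arr}
\begin{enumerate}
\item[(i)] If a function $\varphi$ on the chambers depends only on the position with respect to at most $n$ given hyperplanes of $A$, then $\rho(\varphi)=0$.
\item[(ii)] $\BM_j(R_A)=0$ for $j\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A'$ be the set of these hyperplanes. Then $\partial\varphi$ comes from $\BM_{m-1}(\Sigma_{A'})\cong\BM_{m-1}(\sigma_{A'})$, and $\sigma_{A'}\subset\sigma_{A,n}$.

(ii) Let $S^\circ(L)$ be $S(L)$ minus the faces $S(L')$ with $L'\supsetneq L$. The layer $\sigma_{A,p}\setminus\sigma_{A,p-1}$ is the disjoint union of the spaces $L\times S^\circ(L)$ with $\codim L=p$. Since $L\cong\RR^{m-p}$, it suffices to show that
$$\BM_j(S^\circ(L))=0\qquad\text{for } j\geq p=\codim L.$$
This is the easy half of a theorem of Folkman \cite{Fo}, and we prove it by induction on $p$. The compact set $C=S(L)\setminus S^\circ(L)$ is empty if $p=1$. In general it is filtered by disjoint unions of spaces $S^\circ(L')$ with $\codim L'\leq p-1$. Hence $H_{j-1}(C)=0$ for $j\geq p$. As $H_j(S(L))=0$ for $j\geq1$, the claim follows from \eqref{eq:les}.
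\end{proof}

\section{Arrow germ formulas are of finite type}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\gamma$ be the cocycle. Take $N$ large and put $R=\sigma\setminus\sigma_n$. For a space $Y$ over $B$ and a subset $e\subset B$, write $Y|_e$ for the part of $Y$ above $e$.

\medskip
\emph{The fibres.} For $g\in B$, let $A(g)$ be the arrangement of the hyperplanes $\{h[\kappa]=0\}\subset F$, where $\kappa$ is a chord of $g$. By Lemma~\ref{lem:V}(a), distinct chords give distinct hyperplanes, and a set of chords has complexity at most $n$ if and only if its flat has codimension at most $n$. So the fibres of $\Sigma$, $\sigma$ and $R$ above $g$ are $\Sigma_{A(g)}$, $\sigma_{A(g)}$ and $R_{A(g)}$.

Semialgebraic maps are piecewise trivial, and semialgebraic sets can be triangulated \cite[Theorems 9.3.2 and 9.2.1]{BCR}. We may therefore cut $B$ into finitely many open simplices, above each of which the pairs $(V,\Sigma)$ and $(\sigma,\sigma_n)$ are products. We do this compatibly with the walls and the exceptional set of Lemma~\ref{lem:V}(c). Let $B_1\supset B_2$ be the closed sets formed by the simplices of codimension at least $1$ and at least $2$.

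\medskip
\emph{The dual cycle.} Co-orient each simplex $e$ of codimension $1$ and choose $g\in e$. For a chamber of $A(g)$, let $\varphi_e$ be the weight that $\gamma$ gives to the move made by crossing $e$ with $h$ in that chamber. If $e$ is not in a wall, put $\varphi_e=0$.

Every arrow on either side of $e$ comes from one chord $\kappa$ of $g$. (The arrow of an R-I move comes from a degenerate chord, and the two arrows of an R-II move come from the same chord.) The plane curves being fixed, the direction and writhe of this arrow depend only on the sign of $h[\kappa]$. Hence $\varphi_e$ is a sum of functions of the kind in Lemma~\ref{lem:arr}(i), one for each set of at most $n$ arrows, and
\begin{equation}\label{eq:wall}
\rho(\varphi_e)=0.
\end{equation}

Let $Z$ be the sum of the pieces $e\times(\text{chamber})$ with multiplicities $\varphi_e$. Its intersection number with a generic loop is the value of $\gamma$. It is a Borel--Moore cycle of $V\setminus\Sigma$, because the multiplicity of its boundary along a stratum of codimension $2$ is the value of $\gamma$ on a small circle around that stratum. Thus $\gamma$ is the linking number with $\partial Z\in\BM_{\omega-2}(\Sigma)\cong\BM_{\omega-2}(\sigma)$. By \eqref{eq:les}, this class comes from $\sigma_n$ as soon as its restriction to $R$ vanishes.

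\medskip
\emph{The vanishing.} Since $Z$ lies above $B_1$, that restriction is the image of a class $z\in\BM_{\omega-2}(R|_{B_1})$, obtained from $Z$ in the same way above $B_1$. Consider the exact sequence
$$\BM_{\omega-2}(R|_{B_2})\longrightarrow\BM_{\omega-2}(R|_{B_1})\longrightarrow\bigoplus_{\codim e=1}\BM_{\omega-2}(R|_e).$$
For a simplex $e$ of codimension $k$ and $g\in e$, intersection with the fibre is an isomorphism
$$\BM_{\omega-2}(R|_e)\cong\BM_{m+k-2}(R_{A(g)}).$$
For $k\geq2$ this group is zero by Lemma~\ref{lem:arr}(ii), so the first term of the sequence vanishes. For $k=1$ the component of $z$ is $\pm\rho(\varphi_e)$, because intersection with a fibre commutes up to sign with the three maps that make up $\rho$. This component is zero by \eqref{eq:wall}. Hence $z=0$.

\medskip
We have found, for each large $N$, a class in $\lambda(G_n)$ that agrees with $\gamma$ on $V\setminus\Sigma$. As $\lambda(G_n)$ is finitely generated, its elements are distinguished by their values on finitely many loops. Every loop can be deformed into $V\setminus\Sigma$ for all large $N$. So this class is eventually independent of $N$, and it agrees with $\gamma$ on all loops.
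\end{proof}

\begin{remark}
The proof uses the cocycle condition only for actual knots. The formula need not satisfy the equations for virtual knots imposed in \cite{M1}.
\end{remark}

\section{The Teiblum--Turchin cocycle}\label{sec:TT}

\subsection{An arrow germ formula of degree three}

The symbol $(ijk|lm)$, a permutation of $1,\dots,5$, denotes the following configuration of points $x_1<\dots<x_5$ on a knot. The points $x_i,x_j,x_k$ form a triple point of the projection, listed from top to bottom, and $x_l$ passes over $x_m$ at a crossing $q$.

At an R-III move, let $p$ and $r$ be the crossings of the middle strand with the top and bottom strands. Put $\varepsilon=w(p)w(r)$ if the arrows of $p$ and $r$ intersect in the Gauss diagram before the move, and $\varepsilon=-w(p)w(r)$ otherwise. We let a symbol give the move the weight $\varepsilon\sum w(q)$, summed over the occurrences of its configuration at the moment of the triple point. This is the weight defined by the arrow germ with the three arrows $p,r,q$, in which $p$ and $r$ intersect before the move. Set
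\begin{equation}\label{eq:beta}
\beta=\Gamma_1+\Gamma_2+\Gamma_3,\qquad \Gamma_1=(142|35),\quad\Gamma_2=(253|41),\quad\Gamma_3=(241|53).
\end{equation}

Identify the plane with $\CC$. The condition that several points have the same projection can be written as $g(x_i)-g(x_j)=0$ along the edges of any spanning tree. Two such systems differ by an invertible complex linear map, so \emph{they define the same co-orientation}.

\begin{lemma}\label{lem:sign}
For an R-III move $f_s$, the sign $\varepsilon$ is that of the Jacobian of the triple point equations with respect to the three points, in increasing order, followed by $s$.
\end{lemma}

\begin{proof}
Let $x,y,z$ be local parameters on the top, middle and bottom strands. In suitable oriented coordinates the strands are, to first order,
$$(y_p(s),0)+xU,\qquad (y,0),\qquad (y_r(s),0)+zW.$$
The Jacobian of $(g(x)-g(y),\,g(z)-g(y))$ with respect to $(x,y,z,s)$ is $U_2W_2(y_p'-y_r')$. Also $w(p)=-\sign U_2$ and $w(r)=\sign W_2$. So the Jacobian has sign $w(p)w(r)$ exactly when $y_r<y_p$ before the move. If the knot meets the strands in the order $x,y,z$, this inequality says that the two arrows intersect. Transposing two strands in this order changes both the sign of the Jacobian in the statement and whether the arrows intersect.
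\end{proof}

\begin{proposition}\label{prop:cocycle}
The formula $\beta$ is a $1$-cocycle.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:V} it suffices to show that, on $V\setminus\Sigma$, the formula $\beta$ is the intersection number with a Borel--Moore cycle.

Regard $\Gamma=(ijk|lm)$ as a graph with edges $i\to j$, $j\to k$ and $l\to m$. Let $X=\{x_1\leq\dots\leq x_5\}\subset\RR^5$, and write $\kappa_{ij}=\{x_i,x_j\}$. Define $M_\Gamma\subset X\times(V\setminus\Sigma)$ by the conditions
$$g[\kappa_{ij}]=0,\qquad\sign h[\kappa_{ij}]=\sign(i-j)\qquad\text{for every edge } i\to j.$$
In the interior of $X$ these describe the configuration $\Gamma$. On a knot, $g[\kappa]$ and $h[\kappa]$ never vanish together. So $M_\Gamma$ is open and closed in the zero set of the three equations, and by Lemma~\ref{lem:V}(b) its projection to $V\setminus\Sigma$ is proper.

\medskip
\emph{The three chords are independent at every point of $M_\Gamma$.} For $\Gamma_1$ and $\Gamma_3$, the sign of $h[\kappa]$ distinguishes $\kappa_{24}$ from $\kappa_{14}$ and $\kappa_{35}$. The equality $\kappa_{14}=\kappa_{35}$ would force $x_1=x_2=x_3$, and hence $\kappa_{14}=\kappa_{24}$. A triangle would require $\{x_3,x_5\}=\{x_1,x_2\}$ with $x_1<x_2$, which is impossible.

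For $\Gamma_2$, the sign distinguishes $\kappa_{25}$ from $\kappa_{14}$ and $\kappa_{35}$, and $\kappa_{14}=\kappa_{35}$ would force $\kappa_{25}=\kappa_{35}$. A triangle would require $x_1=x_2<x_3=x_4<x_5$, and then $h(x_1)>h(x_5)>h(x_3)>h(x_1)$.

By Lemma~\ref{lem:V}(a), the equations are therefore a submersion to $\CC^3$ with respect to $g$ alone. So $M_\Gamma$ is a manifold with corners of dimension $\omega-1$, co-oriented by its equations, and its faces are given by $x_i=x_{i+1}$ for $i=1,\dots,4$.

\medskip
\emph{The faces cancel.} Inside a face there are four distinct points $a<b<c<d$. No edge joins consecutive indices, so the three chords are non-degenerate and form a spanning tree. The equations thus say that $g(a)=g(b)=g(c)=g(d)$, with a co-orientation that does not depend on the tree. The face splits according to the order of the four heights, which we write as a word from top to bottom. For example, on the face $x_3=x_4$ of $\Gamma_1$ we have $h(a)>h(c)>h(b)$ and $h(c)>h(d)$, which gives $acbd+acdb$. (Such splittings correspond to Polyak's triangle relations, see \cite{PV2,M1}.) The faces of $X$ have alternating orientations, and we obtain:
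$$
\begin{array}{c|cccc|c}
 & x_1=x_2 & x_2=x_3 & x_3=x_4 & x_4=x_5 & \text{alternating sum}\\ \hline
(142|35) & 0 & acbd & acbd+acdb & acdb+cadb & -cadb\\
(253|41) & cadb & 0 & bdca & bdca+bdac & cadb-bdac\\
(241|53) & 0 & dbca & dbca+bdca & bdca+bdac & -bdac
\end{array}
$$
Hence $M_{\Gamma_1}+M_{\Gamma_2}-M_{\Gamma_3}$ projects to a Borel--Moore cycle in $V\setminus\Sigma$.

\medskip
\emph{The signs.} A generic loop $f_s$ meets the projection of $M_\Gamma$ once for each occurrence of $\Gamma$, with the sign of the Jacobian of the equations with respect to $(x_1,\dots,x_5,s)$. Move the two ends of $q$ to the front of this list. This costs a factor $-1$ for each point between them, and makes the Jacobian block triangular. The block of $q$ has sign $w(q)$ if its later end is the overpass, and $-w(q)$ otherwise. The other block has sign $\varepsilon$, by Lemma~\ref{lem:sign}. For $\Gamma_1,\Gamma_2,\Gamma_3$ the resulting signs are $\varepsilon w(q)$, $\varepsilon w(q)$ and $-\varepsilon w(q)$. So the intersection number with our cycle is $\beta$.
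\end{proof}

\subsection{$\beta(\rot(K))=-v_2(K)$}

The Polyak--Viro formula \cite{PV1,PV2} states that $v_2(K)=\sum w(p)w(q)$, summed over the pairs of crossings that are met in the order: $p$ under, $q$ over, $p$ over, $q$ under.

We use the standard diagrammatic form of $\rot(K)$ \cite{T,F}. Create a positive curl after $K$, whose first branch is the overpass. Shrink $K$, slide it along the curl, and remove the curl. Since the blackboard framing of the curl is one full positive twist, this loop is homotopic to $\rot(K)$.

\begin{proposition}\label{prop:rot}
For every long knot $K$, $\beta(\rot(K))=-v_2(K)$.
\end{proposition}

\begin{proof}
Triple points occur only during the two passages of $K$ through the crossing of the curl. During the first, $K$ passes over the second branch, so the last strand of each triple point is at the bottom. In each $\Gamma_i$ the last strand of the triple point is in the middle, so nothing is counted.

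During the second passage, each crossing $p$ of $K$ goes once under the first branch. The first strand of the triple point is now on top, which excludes $\Gamma_3$. No underpass precedes it, which excludes $\Gamma_2$. In an occurrence of $\Gamma_1$, the crossing $p$ has its underpass at $x_2$ and its overpass at $x_4$, while $q$ has its overpass at $x_3$ and its underpass at $x_5$. At this time $K$ passes over nothing but itself, so $q$ is a crossing of $K$. These are exactly the pairs in the Polyak--Viro formula.

Let $U$ and $W$ be the directions of the first and second branches of the curl, so that $\det(U,W)>0$ and $K$ moves with velocity $W$. Apply Lemma~\ref{lem:sign} to the equations $(g(x_2)-g(x_1),\,g(x_4)-g(x_2))$, with the variables evenly permuted to $(x_1,s,x_2,x_4)$. This gives
$$\varepsilon=\sign\det(-U,W)\cdot\sign\det(-g'(x_2),g'(x_4))=-w(p).$$
The total is $-\sum w(p)w(q)=-v_2(K)$.
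\end{proof}

\subsection{$\beta$ represents the Teiblum--Turchin class over $\ZZ$}

\begin{proof}[Proof of Theorem~\ref{thm:TT}]
Parts 1 and 2 are Propositions~\ref{prop:cocycle} and~\ref{prop:rot}. By Theorem~\ref{thm:order} and Fact 2, $[\beta]=k\,v_3^1$ for some integer $k$. Since $v_2(3_1)=1$,
$$-1=\beta(\rot(3_1))=k\,v_3^1(\rot(3_1)),$$
so $k=\pm1$. Reducing the cycle in $\sigma_3$ mod $2$ shows that $\beta$ mod $2$ has order at most $3$. It is non-zero on $\rot(3_1)$, so its order is exactly $3$ by Fact 2. This proves part 3.

For part 4, Theorem~\ref{thm:order} shows that $[\gamma]$ is a multiple of the generator $[\beta]$ of $\lambda(G_3)$. Evaluation on $\rot(3_1)$ gives the coefficient.
\end{proof}

\begin{remark}\label{rem:scope}
No result of \cite{M1} is used in the proofs above. The four-term formula $\alpha_3^1$ is introduced there as a solution of the degree $3$ cocycle equations, and it takes the value $-1$ on $\rot(3_1)$. By part 4, any formula with these two properties is cohomologous to $\beta$, so $[\alpha_3^1]=\pm v_3^1$ over $\ZZ$. We have not repeated these two finite checks for that particular representative; they serve only to recognize its class. The formulas of \cite{M1,M2} are given as pictures that were not legible in our copies, and we make no term-by-term comparison with them.
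\end{remark}

\end{document}
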